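\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mv}{\mathcal{V}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ql}{\mathbb{Q}_{\ell}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spe}{\operatorname{sp}}
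\newcommand{\codim}{\operatorname{codim}}
\newcommand{\gen}{\mathrm{gen}}

\begin{document}
\title[Lefschetz and perverse filtrations in any characteristic]{Lefschetz filtration and perverse filtration for planar curves in any characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a reduced projective curve with planar singularities over an algebraically closed field of any characteristic. Let $J$ be a fine compactified Jacobian of $C$, of dimension $g$. We show that the Lefschetz filtration of a class $\eta\in H^2(J)$ is opposite to the perverse filtration if and only if $\int_J\eta^g\neq0$, and that the resulting grading of $H^*(J)$ is compatible with the cup product. In particular the conjecture of Maulik--Yun holds in every characteristic. We prove the same statements for all complex plane curves and for spectral curves of Higgs bundles with simple poles, reduced or not. The main tool is a substitute for multiplication by $p$ on $J$ in characteristic $p$. For a complex integral curve we also show that Rennemo's grading agrees with ours, or is multiplicative, exactly when all singular points are double points.
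\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{The Lefschetz filtration.}\label{LF}
Let $k$ be an algebraically closed field, and let $H^*(-)$ denote cohomology with coefficients in $\ql$, where $\ell\neq\operatorname{char}k$. Let $J$ be a projective scheme of dimension $g$ and let $\eta\in H^2(J)$. The operator $e_\eta=\eta\cup-$ is nilpotent. It therefore determines a finite increasing filtration $W_\bullet=W_\bullet(\eta)$ of $H^*(J)$ by the conditions
\[e_\eta W_j\subset W_{j-2},\qquad e_\eta^j:\Gr^W_{g+j}\xrightarrow{\ \cong\ }\Gr^W_{g-j}\quad(j\geq0);\]
see \cite[1.6.1]{Del}. This is the \emph{Lefschetz filtration} of $\eta$.

We study it on compactified Jacobians. A \emph{curve} is a connected projective scheme $C$ of pure dimension one which is locally a divisor in a smooth surface. Let $C_1,\dots,C_r$ be its reduced irreducible components, and let $l_j(F)$ be the length of a coherent sheaf $F$ at the generic point of $C_j$. We say that $F$ has \emph{rank} $a$ if $l_j(F)=a\,l_j(\mo_C)$ for all $j$. For a line bundle $L$ we put
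\[\deg_LF=\sum_jl_j(F)\deg(L|_{C_j}),\qquad \deg L=\deg_L\mo_C.\]
If $L$ is ample, the slope $\chi(F)/\deg_LF$ defines stability for pure one-dimensional sheaves. For an integer $\chi$ prime to $n=\deg L$, the stable sheaves of rank $1$ and Euler characteristic $\chi$ form a projective scheme $J=J_{L,\chi}$. When $C$ is reduced, these are the fine compactified Jacobians of \cite{MRV}. The determinant of cohomology gives a \emph{theta class} $\theta_L\in H^2(J)$ (see \S\ref{theta}), which is the usual class $\Theta$ when $C$ is integral.

\subsection{The perverse filtration.}\label{PF}
Let $C$ be the fiber over $b\in B(k)$ of a family of curves $\mc\to B$, and let $\pi:\mj\to B$ be the relative version of $J$. We consider two situations.
\begin{itemize}
\item[(I)] The field $k$ is arbitrary, $C$ is reduced, and $\mc\to B$ is versal.
\item[(II)] The field is $\bc$, and $C$ is any member, possibly reducible and non-reduced, of one of the following families.
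\begin{itemize}
\item The plane curves of degree $n$, with $L=\mo(1)$.
\item The spectral curves of degree $n$ in the total space of $\omega_X(\Delta)$. Here $X$ is a smooth curve of genus at least $2$, $\Delta\neq0$ is a reduced divisor, and $L$ is pulled back from a line bundle of degree one on $X$.
\end{itemize}
\end{itemize}
In (II), $\mj$ is a moduli space of one-dimensional sheaves on $\p^2$ or of Higgs bundles with poles along $\Delta$. In all cases $B$ and $\mj$ are smooth, and $\dim J$ is the arithmetic genus $g$ of $C$. By the decomposition theorem \cite{BBD}, the spaces
\[P_{\leq i}H^m(J)=\mh^m\big({}^p\tau_{\leq i+\dim B}R\pi_*\ql\big)_b\]
are subspaces of $H^m(J)$. They form the \emph{perverse filtration}. In case (I), every family with smooth $B$ and $\mj$ gives the same filtration (Proposition \ref{family}).

The filtrations $P$ and $W$ are \emph{opposite} if $H^*(J)=P_{\leq i}\oplus W_{2g-i-1}$ for all $i$. A \emph{multiplicative splitting} of $P$ is a decomposition $H^*(J)=\bigoplus_iH_{(i)}$ into graded subspaces with
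\[P_{\leq m}=\bigoplus_{i\leq m}H_{(i)},\qquad H_{(i)}\cup H_{(j)}\subset H_{(i+j)}.\]
Maulik and Yun stated the following over an arbitrary algebraically closed field.

\begin{con}[Conjecture 2.17 in \cite{MY}]\label{conj}
Let $C$ be an integral curve in a family satisfying conditions (A1)--(A4) of \cite{MY}. Then $W_\bullet(\Theta)$ is opposite to the perverse filtration.
\end{con}

The earlier results on this conjecture concern complex curves. For $C$ integral, Rennemo \cite{Ren} used Hilbert schemes to construct a splitting $H^*(J)=\bigoplus_iD_iH^*(J)$ of $P$, and asked whether it is multiplicative \cite[Question 1.4]{Ren}. Maulik, Shen and Yin \cite{MSY1} showed that the filtration $P$ is multiplicative. Yuan's main theorem \cite[Theorem 1.3]{Yuan} states that the $D$-decomposition is the weight decomposition of an $sl_2$-triple containing $e_\Theta$, and deduces the conjecture over $\bc$. Recently Maulik, Shen and Yin \cite[Theorems 0.8, 0.9 and 5.6]{MSY2} used deformation quantization of complex symplectic manifolds to construct multiplicative splittings for reduced complex curves, and proved the conjecture over $\bc$ in this way.

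\subsection{The main result.}

\begin{thm}\label{main}
Let $J$ be as in (I) or (II). For $\eta\in H^2(J)$ the following are equivalent.
\begin{enumerate}
\item $\int_J\eta^g\neq0$.
\item $W_\bullet(\eta)$ is opposite to the perverse filtration.
\item There are a multiplicative splitting $\bigoplus_iH_{(i)}$ of $P$ and an $sl_2$-triple $(e_\eta,h,f)$ on $H^*(J)$ such that $h$ acts on $H_{(i)}$ by $i-g$.
\end{enumerate}
These conditions hold for $\theta_L$ and for every ample class. When they hold,
\[H_{(i)}=P_{\leq i}\cap W_{2g-i}(\eta),\qquad W_j(\eta)=\bigoplus_{i\geq2g-j}H_{(i)}.\]
Every multiplicative splitting arises from a unique $\eta\in\theta_L+P_{\leq1}H^2(J)$. If $C$ is irreducible, there is exactly one multiplicative splitting.
\end{thm}

For $k=\bc$ and $\eta$ rational both filtrations are defined over $\mathbb{Q}$, so the theorem also holds with rational coefficients.

\begin{coro}\label{maincoro}
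Conjecture \ref{conj} holds in every characteristic.
\end{coro}

\begin{coro}\label{higgs}
Let $\mj$ be the moduli space of stable $\omega_X(\Delta)$-valued Higgs bundles as in (II). The perverse filtration on the ring $H^*(\mj)$ has a multiplicative splitting.
\end{coro}

The splitting in Theorem \ref{main} is in general not Rennemo's.

\begin{thm}\label{rennemo}
For a complex integral curve $C$ the following are equivalent.
\begin{enumerate}
\item $W_j(\Theta)=\bigoplus_{i\geq2g-j}D_iH^*(J)$ for all $j$.
\item The $D$-decomposition is multiplicative.
\item Every singular point of $C$ has multiplicity two.
\end{enumerate}
\end{thm}

Thus Rennemo's question has a negative answer. Also, the identification with the $D$-decomposition in \cite[Theorem 1.3]{Yuan} fails as soon as $C$ has a triple point (see Remark \ref{chtwo}). We use no results of \cite{Yuan}, \cite{MSY1} or \cite{MSY2}.

On an abelian scheme, a multiplicative splitting is given by the eigenspaces of multiplication by an integer \cite{DM}. On $J$ multiplication by $p$ is only a rational map. In characteristic $p$ we construct a proper family whose special fiber is homeomorphic to a compactified Jacobian, and a morphism from $J$ to its generic fiber which plays the role of multiplication by $p$. Characteristic zero follows by reduction modulo $p$.

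The construction comes from non-abelian Hodge theory in characteristic $p$ \cite{BB,Groe}. The idea of combining that theory with the degeneration of connections to Higgs fields, in order to obtain filtered ring isomorphisms, is due to de Cataldo--Zhang \cite{CZ1} and de Cataldo--Maulik--Shen--Zhang \cite{CMSZ}, who apply it to the total cohomology of Hitchin moduli spaces. The Artin--Schreier equation for the residues appears in \cite{CZ2}. What we add is a version for curves immersed in a logarithmic cotangent bundle, together with a computation of the eigenvalues on each fiber that needs no smoothness of the deformation.

\begin{rem}
Over $\bc$, the existence of a multiplicative splitting in case (I) is due to \cite{MSY2}. The new cases are positive characteristic and the non-reduced curves in (II), where the fibrations are in general not Lagrangian. We do not treat arbitrary non-reduced curves, because we need the map $\nu$ of Proposition \ref{family}. We also do not compare $f$ with a Fourier conjugate of $e_\eta$.
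\end{rem}

\subsection{The plan of the paper.}
In \S\ref{support} and \S\ref{theta} we describe the perverse filtration on $H^2(J)$ and the theta classes. The deformation is constructed in \S\ref{deform} and the morphism to its generic fiber in \S\ref{module}. In \S\ref{multp} we compute the induced map on cohomology. Theorem \ref{main} is proved in \S\ref{proofmain} and Theorem \ref{rennemo} in \S\ref{compare}. Appendix \ref{app} contains the proof of Proposition \ref{family}.

\subsection{Notations and conventions.}
\begin{itemize}
\item Tate twists are trivialized.
\item $B$ is smooth and irreducible of dimension $d$, and $\mc\to B$ is flat and projective. The smooth fibers lie over a dense open set $\jmath:B^\circ\hookrightarrow B$. We freely replace $B$ by an \'etale neighborhood of $b$. In particular any line bundle on $C$ may be extended to $\mc$.
\item The \emph{multidegree} of a vector bundle $V$ on $C$ is $(\deg V|_{C_j})_j$. Line bundles of all multidegrees exist. For $F$ coherent we have
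\begin{equation}\label{RR}\chi(F\otimes V)=\rk(V)\chi(F)+\sum_jl_j(F)\deg(V|_{C_j}).\end{equation}
\item Having rank $a$ is a closed condition in flat families of sheaves. Indeed, by (\ref{RR}) its failure on a fiber is detected by a line bundle, and this line bundle extends to an \'etale neighborhood.
\item $\mj_{L,\chi}$, or $\mj_\chi$, is the reduced locus of rank $1$ sheaves in the relative moduli space of stable sheaves. Its fiber over $b$ is $J_\chi$. As $\gcd(n,\chi)=1$, there is a universal sheaf $\mf$ \cite[\S4.6]{HL}.
\item $G\to B$ is the group scheme of line bundles of multidegree zero. It acts on $\mj_\chi$.
\item $\widetilde B$ is the strict henselization of $B$ at $b$, and $\widetilde B^\circ$ is the preimage of $B^\circ$. Proper base change gives $H^*(J)=H^*(\mj_{\widetilde B})$. We write $\eta_{\gen}$ for the restriction of $\eta\in H^*(J)$ to the geometric generic fiber.
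\end{itemize}

\section{Some properties of $J$ and of its deformation.}

\subsection{Families with full support.}\label{support}
Let $\Lambda^i$ be the local system of $i$-th cohomology groups of the abelian scheme $G|_{B^\circ}$, and put $I^i=\jmath_{!*}(\Lambda^i[d])[-d]$. We suppress the shift by $d$ and call $I^i$ a perverse sheaf. It has no nonzero subobject or quotient with non-dense support.

Over $B^\circ$ the scheme $\mj_\chi$ is a $G$-torsor, and pullback along orbit maps identifies $R^i\pi_*\ql$ with $\Lambda^i$. We say that $\mj_\chi$ has \emph{full support} if
\[R\pi_*\ql\cong\bigoplus_{i=0}^{2g}I^i[-i].\]
The identification over $B^\circ$ then extends uniquely to the perverse cohomology sheaves, and gives
\begin{equation}\label{grP}\Gr^P_iH^m(J_\chi)=\mh^{m-i}(I^i)_b.\end{equation}
The right side vanishes for $m<i$. Moreover $I^0=I^{2g}=\ql$ and $\mh^0(I^i)=\jmath_*\Lambda^i$. Hence $H^2(J)=P_{\leq2}H^2(J)$ and
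\begin{equation}\label{P1}P_{\leq1}H^2(J)=\mh^1(I^1)_b=\{\eta\in H^2(J):\eta_{\gen}=0\}.\end{equation}

The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{family}
In cases (I) and (II), after shrinking $B$ and changing $(L,\chi)$ without changing $\mj$, the following hold.
\begin{enumerate}
\item $\chi\neq0$, and $n$ is invertible in $k$.
\item There are a smooth curve $X$, a reduced divisor $\Delta\neq0$ on $X$, and a finite unramified $B$-morphism $\nu:\mc\to S\times B$, where $S$ is the total space of $\omega_X(\Delta)$.
\item $\mc$ is smooth, $\pi$ is flat, and $\mj$ has full support. In case (I) this holds for every pair $(L,\chi)$ with $\gcd(\deg L,\chi)=1$.
\item In case (I), every family containing $C$ whose base and relative compactified Jacobian are smooth induces the same perverse filtration on $H^*(J)$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{HL}
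In cases (I) and (II), let $\eta\in H^2(J)$ satisfy $\int_J\eta^g\neq0$. Then $e_\eta^i:\Gr^P_{g-i}\to\Gr^P_{g+i}$ is an isomorphism for every $i\geq0$.
\end{lemma}

\begin{proof}
Over $\widetilde B$ the class $\eta$ gives a morphism $R\pi_*\ql\to R\pi_*\ql[2]$, hence morphisms $I^j\to I^{j+2}$. Generically they are the wedge product with $\eta_{\gen}\in\bigwedge^2\Lambda^1$. By flatness $\eta_{\gen}^g\neq0$, so $\eta_{\gen}$ is a symplectic form and $\eta_{\gen}^i:\Lambda^{g-i}\to\Lambda^{g+i}$ is an isomorphism. Take intermediate extensions and use (\ref{grP}).
\end{proof}

\subsection{Theta classes.}\label{theta}
For $w$ in the Grothendieck group $K^0(C)$ of vector bundles, put
\[\lambda(w)=-c_1\big(\det R\,pr_{J,*}(\mf\otimes w)\big)\in H^2(J).\]
We have $K^0(C)=\mathbb{Z}\oplus\operatorname{Pic}(C)$, and $G_b$ is connected. So $\lambda(w)$ is a linear function of the rank and the multidegree of $w$. For a line bundle $M$ put $c(M)=\lambda(M)-\lambda(\mo_C)$, and define
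\[\theta_L=\lambda(\mo_C)-\frac{\chi}{n}\,c(L).\]
On the generic fiber this is the principal polarization, so $\int_J\theta_L^g\neq0$ in cases (I) and (II). Suppose that the multidegree of $w$ is proportional to that of $L$, and that $\chi(F\otimes w)=0$ for $F\in J$. Then (\ref{RR}) gives
\begin{equation}\label{lam}\lambda(w)=\rk(w)\,\theta_L.\end{equation}

\begin{lemma}\label{span}
In cases (I) and (II), the classes $c(M)$ with $\deg M=0$ span $P_{\leq1}H^2(J)$. In particular $P_{\leq1}H^2(J)=0$ if $C$ is irreducible.
\end{lemma}

\begin{proof}
These classes lie in $P_{\leq1}$ by (\ref{P1}). Over $B^\circ$ the sheaf $\mf$ is a line bundle. The correspondence $\kappa(\gamma)=pr_{\mj,*}(c_1(\mf)\cup pr_{\mc}^*\gamma)$ is a morphism from the direct image complex of $\mc$ to that of $\mj$. It is an isomorphism on $R^1$, and we use it to identify both sheaves $R^1$ with $\Lambda^1$.

Let $Y$ be $\mc$ or $\mj$, and let $H^2(Y_b)_0\subset H^2(Y_b)=H^2(Y_{\widetilde B})$ be the kernel of restriction to the geometric generic fiber. The Leray spectral sequence over $\widetilde B^\circ$ gives a map
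\[\partial_Y:H^2(Y_b)_0\to H^1(\widetilde B^\circ,\Lambda^1).\]
Apply the decomposition theorem to the smooth variety $Y$. Summands with non-dense support vanish on $B^\circ$, so in both cases the image of $\partial_Y$ is the image of $\mh^1(I^1)_b$. The local cohomology of $I^1$ along $B\setminus B^\circ$ vanishes in degrees less than $2$. Hence $\partial_{\mj}$ is injective, by (\ref{P1}).

The space $H^2(C)_0$ is spanned by the $c_1(M)$ with $\deg M=0$. By Grothendieck--Riemann--Roch, $c(M)+\kappa(c_1(M))$ is pulled back from the base over $\widetilde B^\circ$. Thus the classes $\partial_{\mj}c(M)=-\partial_{\mc}c_1(M)$ span the image of $\partial_{\mj}$. This proves the first statement. If $C$ is irreducible, degree zero implies multidegree zero, so $c(M)=0$.
\end{proof}

\subsection{A deformation in characteristic $p$.}\label{deform}
In \S\ref{deform} and \S\ref{module} we assume only that $\operatorname{char}k=p>0$, that $\gcd(n,p\chi)=1$, and that we are given $\nu$ as in Proposition \ref{family} (2). A prime denotes the Frobenius twist relative to the base, and $\Fr$ is the relative Frobenius. So we have $\Fr:\mc\to\mc'$ and $\nu':\mc'\to S'\times B$.

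Let $\md$ be the sheaf of $k[t]$-algebras on $X$ whose modules are the logarithmic $t$-connections. It is generated by $\mo_X[t]$ and the vector fields $\xi\in T_X(-\Delta)$, with $\xi a-a\xi=t\,\xi(a)$ for $a\in\mo_X$. The functions on $X'$ and the elements $\xi^p-t^{p-1}\xi^{[p]}$ are central. They make $\md$ a locally free algebra of rank $p^2$ on $S'\times\ba^1$ with the following properties.
\begin{itemize}
\item[(a)] At $t=0$ it is $\Fr_*\mo_S$.
\item[(b)] For $t\neq0$ it is an Azumaya algebra away from the fibers over $\Delta$ \cite[Theorem 2.2.3]{BMR}.
\item[(c)] Let $x$ be a local coordinate at a point of $\Delta$, and let $\vartheta\in\md$ correspond to $x\partial_x$. Then $x^p$ and $v=\vartheta^p-t^{p-1}\vartheta$ are coordinates on $S'$, we have $[\vartheta,x]=tx$, and the $x^i\vartheta^j$ with $0\leq i,j<p$ form a basis.
\end{itemize}
Let $\ma$ be the pullback of $\md$ by $\nu'$. It is an algebra on $\mc'\times\ba^1$.

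Consider $L'$-semistable $\ma$-modules $E$ on the fibers over $B\times\ba^1$ with $\deg_{L'}E=pn$ and $\chi(E)=p\chi$. By (a) and (b), the generic lengths of any $\ma$-module over $\mo_{\mc'}$ are divisible by $p$. A submodule of the same slope as $E$ thus has degree $pn_1$ with $n\mid p\chi n_1$. So all these modules are stable.

They have a quasi-projective relative moduli space by \cite[Theorem 1.1]{La}, applied to the filtered ring $\mo\subset\ma$. This space is projective over $B\times\ba^1$. Indeed, a module over the generic point of a discrete valuation ring has a flat coherent extension, because $\ma$ is finite over $\mo$. Langton's modifications along maximal destabilizing submodules then make the special fiber semistable. (The proof of \cite[Theorem 2.B.1]{HL} applies unchanged, since quotient $\ma$-modules form a closed subscheme of the Quot scheme.) Let
\[\varpi:\mn\to B\times\ba^1\]
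be the reduced closed locus of modules of rank $p$. We let $M\in G$ act on $\mn$ by $E\mapsto E\otimes M'$.

\begin{lemma}\label{special}
The map $F\mapsto\Fr_*F$ is a universal homeomorphism $\mj_{p\chi}\to\mn|_{t=0}$. Under it, the action of $M\in G$ on $\mn$ becomes $F\mapsto F\otimes M^p$.
\end{lemma}

\begin{proof}
By (a), $\ma|_{t=0}$ is the structure sheaf of $\mc^+=\mc'\times_{S'}S$. The map $(\Fr,\nu):\mc\to\mc^+$ is finite, unramified and a universal homeomorphism. Hence it is a closed embedding with nilpotent ideal.

Let $E\in\mn|_{t=0}$ lie over a geometric point $s$ of $B$. Let $(R,\mathfrak m)$ be the local ring of $\mc^+_s$ at a generic point, and let $m$ be the length of $\mo_{\mc_s}$ there. As $\mc^+_s$ is unramified over $S$, the ideal $\mathfrak m$ is principal. So the local ring of $\mc_s$ is $R/\mathfrak m^m$. The residue field of $R$ has degree $p$ over that of $\mc'_s$. Therefore $E$ has length $m$ over $R$ and is killed by $\mathfrak m^m$. Since $E$ is pure, it is a sheaf on $\mc_s$, of rank $1$.

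Because $\Fr^*L'=L^p$, the two notions of stability agree. Our map is thus proper and bijective on geometric points. The last statement follows from $\Fr^*M'=M^p$.
\end{proof}

\subsection{A morphism to the generic fiber.}\label{module}
Put $T=\operatorname{Spec}k[[t]]$ and $K=k((t))$. Let $\bar b\in B(\overline K)$ be the point given by $b$. In this subsection we work over $\overline K$, where $t$ is a nonzero scalar.

\begin{prop}\label{V}
There are a connected \'etale neighborhood $U\to B_{\overline K}$ of $\bar b$ and an $\ma$-module $\mv$ on $\mc'_U$ which is locally free of rank $p$ over $\mo$ and has multidegree zero on every fiber.
\end{prop}

\begin{proof}
\emph{Step 1.} We construct a module $V$ on $C'=\mc'_{\bar b}$. The open set $C'_\circ$ lying over the complement of $\Delta$ is a one-dimensional scheme over $\overline K$. Its Brauer group vanishes \cite[\S1]{Gr}, so $\ma|_{C'_\circ}=\mathcal{E}nd(V_\circ)$ for a vector bundle $V_\circ$ of rank $p$.

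Choose an $\mathbb{F}_p$-linear section $\sigma$ of the surjection $\overline K\to\overline K$, $a\mapsto a^p-t^{p-1}a$. Fix $x_0\in\Delta$, and let $g_X$ be the genus of $X$. Let $z\in C'$ lie over $\Delta$, and let $R$ be its complete local ring. By Hensel's lemma there is $a\in R$ with $a^p-t^{p-1}a=v$ and
\[a(z)=\begin{cases}\sigma(v(z))+(1-g_X)t&\text{if $z$ lies over $x_0$,}\\ \sigma(v(z))&\text{otherwise.}\end{cases}\]
The subalgebra $R[\vartheta]\subset\ma_R$ is a product of $p$ copies of $R$, on which $\vartheta$ takes the values $a+it$, $i\in\mathbb{F}_p$. Hence $V_z=\ma_R/\ma_R(\vartheta-a)$ is a projective $\ma_R$-module. By (c) it is free over $R$ with basis $1,x,\dots,x^{p-1}$, and $\vartheta$ acts on $x^i$ by $a+it$.

Over the Artinian ring $R[1/x^p]$, both $V_z$ and $V_\circ$ are free modules of rank $p$ with an action of an Azumaya algebra of degree $p$. So they are isomorphic there. Gluing by flat descent gives an $\ma$-module $V$ on $C'$, locally projective over $\ma$ and locally free of rank $p$ over $\mo_{C'}$.

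\emph{Step 2.} We show that the multidegree of $V$ is divisible by $p$. Let $\Gamma$ be the normalization of a reduced component of $C'$. Let $m$ be the degree of $\Gamma\to X'$ and $e_z$ its ramification indices. The sums below run over the points $z\in\Gamma$ over $\Delta$.

The trace from $\Gamma$ to $X'$ of the tautological logarithmic form has residues summing to zero. This says that $\sum e_zv(z)=0$. By the linearity of $\sigma$,
\[\sum e_za(z)=m(1-g_X)t.\]
The direct image of $V|_\Gamma$ is a $\md$-module, that is, a vector bundle $E$ of rank $m$ on $X$ with a logarithmic $t$-connection. Its residue at a point of $\Delta$ is multiplication by $a$ on $\bigoplus_z\mo_{\Gamma,z}/(x^p)$, the sum being over the preimages of that point. The residue formula for $\det E$ gives $\sum e_za(z)=-t\deg E$. Hence $p$ divides
\[\deg E+m(1-g_X)=\chi(E)=\deg(V|_\Gamma)+p\,\chi(\mo_\Gamma).\]
After tensoring with a line bundle we may assume that $V$ has multidegree zero.

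\emph{Step 3.} Since $V$ is locally projective over $\ma$, the obstructions to lifting it to the infinitesimal neighborhoods of $\bar b$ lie in $H^2$ of coherent sheaves on $C'$, and so vanish. Grothendieck's existence theorem and Artin approximation give an extension $\mv$ over an \'etale neighborhood $U$. Numerical triviality of $\det\mv$ on fibers is an open condition, so it holds after shrinking $U$.
\end{proof}

\begin{lemma}\label{u}
The rule $F\mapsto\mv\otimes F'$ defines a $G$-equivariant $U$-morphism $u:\mj_\chi\times_BU\to\mn_U$.
\end{lemma}

\begin{proof}
The rule is defined in families and is equivariant. By (\ref{RR}), $\mv\otimes F'$ is pure of rank $p$ with Euler characteristic $p\chi$. A saturated submodule is determined by its stalks at the generic points, where $\ma=\mathcal{E}nd(\mv)$. By Morita equivalence it is $\mv\otimes F_1'$ for a saturated subsheaf $F_1\subset F$. By (\ref{RR}) its slope equals that of $F_1$. So $\mv\otimes F'$ is stable.
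\end{proof}

\section{Proof of the main result.}

\subsection{Multiplication by $p$.}\label{multp}
Under the assumptions of \S\ref{deform}, Lemma \ref{special} and proper base change give a homomorphism of graded rings
\[\Phi:H^*(J_{p\chi})\cong H^*(\mn_{b\times T})\to H^*(\mn_{\bar b})\xrightarrow{u^*}H^*(J_\chi\otimes_k\overline K)=H^*(J_\chi).\]

\begin{lemma}\label{phitheta}
$\Phi(\theta_L)=p^2\theta_L$.
\end{lemma}

\begin{proof}
Let $w=(n+\chi)[\mo_C]-\chi[L]$, a class of rank $n$. For $E\in\mn_{b\times T}$ we have $\chi(E\otimes w')=0$. So scalars act trivially on $\det R\Gamma(E\otimes w')^{-1}$, and this line descends to a line bundle on $\mn_{b\times T}$. Let $\zeta$ be its Chern class. By (\ref{lam}), $\zeta$ restricts on $J_{p\chi}$ to $\lambda(\Fr^*w')=n\theta_L$.

Since $\overline K$ is perfect, $\mv_{\bar b}$ is the Frobenius twist of a bundle $V_1$ on $C_{\overline K}$ of rank $p$ and multidegree zero. The determinant of cohomology commutes with base change by the absolute Frobenius of $J_\chi\otimes\overline K$, which raises line bundles to the $p$-th power. So (\ref{lam}) gives $u^*\zeta=p\,\lambda(V_1\otimes w)=p^2n\,\theta_L$.
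\end{proof}

\begin{prop}\label{eigen}
Assume that $\mj_\chi$ and $\mj_{p\chi}$ have full support. Then $\Phi$ preserves the perverse filtrations. Under the identifications (\ref{grP}), it acts on $\Gr^P_i$ by $p^i$.
\end{prop}

\begin{proof}
\emph{Step 1.} We express $\Phi$ by nearby cycles. Let $\mk=R\varpi_*\ql$ on $B_T$, with restrictions $\mk_0$ to $B$ and $\mk_K$ to $B_K$. The nearby cycle functor $\Psi$ from $B_K$ to $B$ is exact for the perverse t-structures \cite[\S4]{Ill}. Every complex on $B_T$ has a natural specialization map, such as $\spe:\mk_0\to\Psi\mk_K$. For a complex $Q$ on $B_K$, restriction to the section $b\times T$ gives a natural map $r:(\Psi Q)_b\to Q_{\bar b}$. For a complex pulled back from $B$ we have $r\circ\spe_b=\mathrm{id}$.

The map $\Phi$ is induced by
\[(\mk_0)_b\xrightarrow{\spe}(\Psi\mk_K)_b\xrightarrow{r}(\mk_K)_{\bar b}\xrightarrow{u^*}R\Gamma(J_\chi,\ql).\]
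The first and last arrows are stalks of morphisms of complexes, on $B$ and on $U$ respectively. Perverse truncation commutes with $\Psi$, with extension of scalars and with \'etale pullback. Hence $\Phi$ preserves $P$. Put $Q={}^p\mh^{d+i}(\mk_K)[-d]$. We obtain morphisms
\[s:I^i\to\Psi Q,\qquad u^*:Q|_U\to I^i|_U\]
such that
\begin{equation}\label{grphi}\Gr^P_i\Phi=u^*_{\bar b}\circ r\circ s_b.\end{equation}
The morphism $u^*$ kills the largest subobject of $Q$ with non-dense support. We replace $Q$ by its quotient by this subobject. Then (\ref{grphi}) still holds, and $Q$ has no nonzero subobject with non-dense support.

\emph{Step 2.} We describe $Q$ generically. By Lemma \ref{special}, the fibers of $\varpi$ over $B^\circ\times0$ have dimension $g$, and $G$ acts on them with finite stabilizers. Both $\varpi$ and $G|_{B^\circ}$ are proper. So there is an open set $O\subset B^\circ_T$, containing the generic point of the special fiber, over which the fibers have dimension at most $g$ and the stabilizers are finite. The closure in $B_T$ of a proper closed subset of $B_K$ does not contain the special fiber. We may therefore also assume that all $R^j\varpi_*\ql$ are lisse on $O_K$. Then $Q=R^i\varpi_*\ql$ on $O_K$, and on the special fiber $O_0$ the map $s$ is the specialization map of the sheaf $R^i\varpi_*\ql$.

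In a geometric fiber over $O$ each orbit is closed of dimension $g$. The orbits are thus the connected components, and each orbit map is an isomorphism on rational cohomology. The action and the K\"unneth formula therefore give an isomorphism on $O$
\[R^i\varpi_*\ql\xrightarrow{\ \cong\ }\Lambda^i\otimes R^0\varpi_*\ql.\]
Let $\alpha^\circ:\Lambda^i\to R^i\varpi_*\ql$ be the restriction of its inverse to $\Lambda^i\otimes1$. As $u$ is equivariant, $u^*\alpha^\circ=\mathrm{id}$ on the preimage of $O_K$ in $U$. At $t=0$ the group acts through multiplication by $p$, which is $p^i$ on $\Lambda^i$. Hence $\alpha^\circ|_{O_0}=p^{-i}$.

\emph{Step 3.} Since $Q$ has no subobject with non-dense support, $\alpha^\circ|_{O_K}$ extends to a morphism $\alpha:I^i_K\to Q$. We claim that
\[u^*\circ\alpha=\mathrm{id}:I^i|_U\to I^i|_U,\qquad s=p^i\,\Psi(\alpha)\circ\spe:I^i\to\Psi Q.\]
The first equality holds on a dense open set by Step 2. The second holds on $O_0$, by the naturality of $\spe$ applied to $\alpha^\circ$. In each case, the image of the difference of the two sides is a quotient of the source with non-dense support, so it is zero. This proves the claim. Now (\ref{grphi}) and the naturality of $r$ give
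\[\Gr^P_i\Phi=p^i\,u^*_{\bar b}\circ r\circ\Psi(\alpha)_b\circ\spe_b=p^i\,(u^*\alpha)_{\bar b}\circ r\circ\spe_b=p^i.\qedhere\]
\end{proof}

\begin{prop}\label{split}
Let $\gcd(n,\chi)=1$, and let $\nu$ be as in Proposition \ref{family} (2). Assume one of the following.
\begin{enumerate}
\item $\operatorname{char}k=p$ does not divide $n$, and $\mj_{p^j\chi}$ has full support for all $j\geq0$.
\item $\operatorname{char}k=0$ and $\mj_\chi$ has full support.
\end{enumerate}
Then $H^*(J_\chi)$ has a multiplicative splitting with $\theta_L\in H_{(2)}$.
\end{prop}

\begin{proof}
(1) Choose $q=p^a>1$ with $q\equiv1\pmod n$. Tensoring with $L^{(q-1)\chi/n}$ is a $G$-equivariant isomorphism $\mj_\chi\cong\mj_{q\chi}$. It is compatible with (\ref{grP}), and it preserves $\theta_L$ by (\ref{lam}). Composing it with $a$ maps $\Phi$, we get a ring endomorphism
\[H^*(J_\chi)\cong H^*(J_{q\chi})\to\cdots\to H^*(J_{p\chi})\to H^*(J_\chi).\]
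By Proposition \ref{eigen} it preserves $P$ and acts on $\Gr^P_i$ by $q^i$. These scalars are distinct, so the eigenspaces $H_{(i)}$ for $q^i$ split $P$. Eigenvalues multiply under the cup product, so the splitting is multiplicative. By Lemma \ref{phitheta}, $\theta_L\in H_{(2)}$.

(2) Spread out all the data over a finitely generated subring $R\subset k$. By \cite[\S6.1]{BBD} we may localize $R$ so that passing to a geometric closed point of $\operatorname{Spec}R$ is compatible with $R\pi_*\ql$, its perverse truncations, the complexes $I^i$ and their stalks at $b$. The reduction then has full support, and its fiber has the same cohomology ring, perverse filtration and theta class. By Dirichlet's theorem we can choose a point of characteristic $p\equiv1\pmod n$. There every $\mj_{p^j\chi}$ is isomorphic to $\mj_\chi$, so (1) applies.
\end{proof}

\subsection{The main result.}\label{proofmain}
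We return to cases (I) and (II), normalized as in Proposition \ref{family}. By Proposition \ref{split} we may fix a multiplicative splitting $\bigoplus_iH_{(i)}$ with $\theta_L\in H_{(2)}$. Let $h$ act on $H_{(i)}$ by $i-g$.

Let $\cu$ be the algebraic group over $\ql$ of graded algebra automorphisms $\gamma$ of $H^*(J)$ with $(\gamma-1)P_{\leq i}\subset P_{\leq i-1}$ for all $i$. It is unipotent. A multiplicative splitting amounts to a graded filtered algebra isomorphism $\Gr^PH^*(J)\to H^*(J)$ inducing the identity on $\Gr^P$. So $\cu(\ql)$ acts simply transitively on the multiplicative splittings.

\begin{lemma}\label{orbit}
Let $\eta\in H^2(J)\cap H_{(2)}$ with $\int_J\eta^g\neq0$. Then $(e_\eta,h)$ extends to an $sl_2$-triple, and $\gamma\mapsto\gamma(\eta)$ is a bijection $\cu(\ql)\to\eta+P_{\leq1}H^2(J)$.
\end{lemma}

\begin{proof}
We have $[h,e_\eta]=2e_\eta$, and $e_\eta^i:H_{(g-i)}\to H_{(g+i)}$ is bijective by Lemma \ref{HL}. This gives the triple. If $\gamma\in\cu(\overline{\mathbb{Q}}_\ell)$ fixes $\eta$, then $\gamma-1$ commutes with $e_\eta$ and has only negative weights for $\operatorname{ad}h$. In a finite-dimensional representation of $sl_2$, the raising operator is injective on the sum of the negative weight spaces. So $\gamma=1$, and the orbit map is injective.

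The orbit of $\eta$ lies in the affine space $\eta+P_{\leq1}H^2(J)$, and it is closed because $\cu$ is unipotent. It is enough to prove
\begin{equation}\label{dimU}\dim\cu\geq\dim P_{\leq1}H^2(J).\end{equation}
The orbit map is then bijective on $\overline{\mathbb{Q}}_\ell$-points, and so on $\ql$-points by Galois invariance.

To prove (\ref{dimU}) we vary the polarization. Let $\deg M=0$ and $L_m=L^m\otimes M$, where $m$ is a large prime. Then $L_m$ is relatively ample of degree $mn$, which is prime to $\chi$ and invertible in $k$. For a saturated subsheaf $0\neq F_1\subsetneq F$, the inequality for $L_m$-stability reads
\[\chi(F_1)<\frac{\chi}{n}\deg_LF_1+\frac{\chi}{mn}\deg_MF_1.\]
The first term on the right lies in $\frac1n\mathbb{Z}\setminus\mathbb{Z}$, and $\deg_MF_1$ is bounded over $B$. So $\mj_{L_m,\chi}=\mj$ for $m$ large. By Propositions \ref{family} and \ref{split} there is a multiplicative splitting in which
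\[\theta_{L_m}=\theta_L-\frac{\chi}{mn}c(M)\]
has weight $2$. The classes $\theta_{L_m}$ and $\theta_L$ agree in $\Gr_2^P$. Hence the element of $\cu$ relating the two splittings sends $\theta_L$ to $\theta_{L_m}$.

This holds for infinitely many $m$, and $\chi\neq0$. So the closed orbit of $\theta_L$ contains the whole line through $\theta_L$ in the direction $c(M)$. By Lemma \ref{span} the classes $c(M)$ form a Zariski dense subgroup of $P_{\leq1}H^2(J)$. The orbit is therefore $\theta_L+P_{\leq1}H^2(J)$, which proves (\ref{dimU}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(3). Let $\eta_2$ be the component of $\eta$ in $H_{(2)}$. Then $\eta-\eta_2\in P_{\leq1}H^2(J)$, so $\int_J\eta_2^g=\int_J\eta^g\neq0$ by (\ref{P1}) and flatness. Lemma \ref{orbit} gives (3) for $\eta_2$, and an element $\gamma\in\cu(\ql)$ with $\gamma(\eta_2)=\eta$. Transport the splitting and the triple by $\gamma$.

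(3)$\Rightarrow$(2). The filtration $\bigoplus_{i\geq2g-j}H_{(i)}$ has the two properties which define $W_j(\eta)$. This gives (2) and the displayed formulas of the theorem.

(2)$\Rightarrow$(1). We have $P_{\leq-1}=0$ and $P_{\leq0}=\ql\cdot1$. So $1\in W_{2g}\setminus W_{2g-1}$, and $\eta^g$ is a nonzero element of $W_0$. Since $W_0\cap P_{\leq2g-1}=0$, it is nonzero in $\Gr^P_{2g}$. As $I^{2g}=\ql$, this means $\eta^g_{\gen}\neq0$, which is (1).

Ample classes and $\theta_L$ satisfy (1). By Lemma \ref{orbit}, $\cu(\ql)$ acts simply transitively on $\theta_L+P_{\leq1}H^2(J)$, as it does on the multiplicative splittings. The map from the first set to the second is equivariant, hence bijective. The last statement follows from Lemma \ref{span}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{maincoro} and \ref{higgs}]
Under the conditions of \cite{MY}, the base and the relative compactified Jacobian are smooth. After extending $k$ we may assume that the given geometric point of the base is a $k$-point. Now apply Proposition \ref{family} (4) and Theorem \ref{main}.

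For Corollary \ref{higgs}, the complexes $I^i$ are equivariant for the $\mathbb{G}_m$-action contracting the Hitchin base to $0$. So restriction from $H^*(\mj)$ to the fiber over $0$ is an isomorphism of filtered rings. Apply Theorem \ref{main} to this fiber.
\end{proof}

\subsection{Comparison with the $D$-decomposition.}\label{compare}
Let $C$ be a complex integral curve with a smooth point $x$. We recall Rennemo's results \cite[Theorems 1.2, 1.3 and Proposition 7.1]{Ren}. The operator
\[\mu_-[pt]:H_m(C^{[i]})\to H_{m-2}(C^{[i-1]})\]
is the Gysin map to the divisor of subschemes containing $x$. The operator
\[\mu_-[C]:H_m(C^{[i]})\to H_m(C^{[i-1]})\]
is a refined pullback to the flag Hilbert scheme $C^{[i-1,i]}$, followed by pushforward. The Abel--Jacobi map sends the common kernel of these two operators isomorphically onto a subspace $D_iH_m(J)$. One has $H_*(J)=\bigoplus_iD_iH_*(J)$, and the dual grading $D_iH^*(J)$ splits $P$.

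\begin{proof}[Proof of Theorem \ref{rennemo}]
By Theorem \ref{main}, each of (1) and (2) says that $D_iH^*(J)=H_{(i)}$ for all $i$. So they are equivalent.

(2)$\Rightarrow$(3). Suppose that $z\in C$ has multiplicity at least $3$. Let $Y_i\subset C^{[i]}$ be the locus of subschemes supported at $z$. The local equation of $C$ lies in every ideal of colength at most $3$ of the local ring of the ambient surface. So $Y_2$ and $Y_3$ are the punctual Hilbert schemes of that surface. Thus $Y_2=\p^1$, and $Y_3$ is an irreducible projective surface.

We have $\mu_-[pt][Y_3]=0$, because $x\neq z$. The class $\mu_-[C][Y_3]$ comes from $H_4(Y_2)=0$. So the Abel--Jacobi image $\beta$ of the nonzero class $[Y_3]$ is a nonzero element of $D_3H_4(J)$. It is an effective cycle, so $\langle\eta^2,\beta\rangle>0$ for an ample class $\eta$. Hence $\eta^2\notin D_4H^*(J)$. But $H^2(J)\subset D_2H^*(J)$ by Lemma \ref{span}. So (2) fails.

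(3)$\Rightarrow$(2). We show that $D_iH^*(J)=H^i(J)$. By (\ref{grP}), $D_iH^m(J)=0$ for $m<i$. The divisor of subschemes containing $x$ is locally of the form $\{0\}\times Y\subset\bc\times Y$. By its Gysin sequence, the kernel of $\mu_-[pt]$ is the image of $H_m((C\setminus x)^{[i]})$. It remains to show that this group vanishes for $m>i$.

An ideal of colength $a$ in $\bc[[s,y]]/(y^2-s^e)$ has the form $s^j(s^c,y-\phi)$, where $2j+c=a$ and $\phi\in\bc[s]/(s^c)$ satisfies $\phi^2=s^e$. Two such $\phi$ agree up to sign modulo $s^{\lceil c/2\rceil}$. So these ideals form a family of dimension at most $a/2$.

Let $\rho:(C\setminus x)^{[i]}\to\operatorname{Sym}^i(C\setminus x)$ be the Hilbert--Chow map. It is proper, and its target is affine. The cycles having total multiplicity $a$ at the singular points form a locus of dimension $i-a$, over which the fibers have dimension at most $a/2$. So $R^j\rho_*\mathbb{Q}$ has support of dimension at most $i-j$. Artin vanishing and the Leray spectral sequence complete the proof.
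\end{proof}

\begin{rem}\label{chtwo}
The argument of \cite{Yuan} relies on the vanishing of $ch_i$, $i\geq2$, for the Picard bundle \cite[Proposition 2.4]{Yuan}. This fails at a triple point. On $Y_3$ the Picard bundle pulls back to the kernel of a surjection from a trivial bundle onto the tautological bundle $\mo^{[3]}$. The line bundle $\det\mo^{[3]}$ embeds $Y_3$ as the cone over a twisted cubic. So $2\,ch_2(\mo^{[3]})=c_1^2-2c_2$ has odd degree on $Y_3$.
\end{rem}

\appendix
\section{Proof of Proposition \ref{family}.}\label{app}

In case (II), statement (1) is arranged by tensoring with $L$. The complement of a point in $\p^2$ is the total space of $\mo_{\p^1}(1)\cong\omega_{\p^1}(0+1+\infty)$. So (2) holds for both families, with $\nu$ an embedding. The universal curve is smooth. Equidimensionality of $\pi$, hence flatness, and full support are proved in \cite{CL} for Higgs bundles and in \cite{MS} for $\p^2$.

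From now on we are in case (I). Versality means that $B$ is smooth over the stack of reduced curves with planar singularities, which is smooth of dimension $3g-3$. Then $\mc$ is smooth, and every relative fine compactified Jacobian is smooth and is flat over $B$ of relative dimension $g$ (\cite{MRV}, \cite[Theorem 2.12]{MSV}).

\emph{Proof of (1).} A fine compactified Jacobian is given by rational weights $q_j$ on the components, with $\sum q_j=\chi$, for which no sheaf is strictly semistable. Small changes of the weights do not affect it. After tensoring with a line bundle we may assume that all $q_j>0$. Stability for $L$ corresponds to the weights $\chi\deg(L|_{C_j})/n$. We choose $L$ so that $n$ is a large prime and these weights are close to the $q_j$.

\emph{Proof of (2).} Embed $C$ in $\p^N$, $N\geq3$, by a line bundle with vanishing $H^1$. Since $C$ is reduced and planar, the union of its embedded tangent spaces has dimension at most $2$. Choose a smooth point on each component. The cones over $C$ with these vertices also have dimension at most $2$. A general linear subspace of codimension $3$ misses all these sets. Projection from it gives a map $\nu:C\to\p^2$ such that
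\begin{equation}\label{imm}\nu\text{ is unramified, birational onto its image, and }H^1(\nu^*\mo(1))=0.\end{equation}
The line bundle and its three sections extend over an \'etale neighborhood of $b$. After shrinking $B$, the extension of $\nu$ is unramified and avoids a fixed point of $\p^2$. This gives (2) with $X=\p^1$.

\emph{Proof of (3).} Full support for versal families is due to \cite{MSV}. We give a proof, by the method of \cite{CL}, which needs no assumption on the characteristic. It uses two theorems.
\begin{itemize}
\item (Ng\^o \cite[\S7.2]{Ngo}.) Let $\pi:\mj\to B$ be projective of pure relative dimension $g$, with $\mj$ smooth. Let a smooth commutative group scheme $G\to B$, with connected $g$-dimensional fibers and polarizable Tate module, act on $\mj$ with affine stabilizers. Let $Z$ be the support of a simple summand of $R\pi_*\ql$, and let $\delta$ be the dimension of the affine part of a general fiber of $G$ over $Z$. Then $\codim Z\leq\delta$. If equality holds, then near the generic point of $Z$ the sheaf $R^{2g}\pi_*\ql$ has a nonzero direct summand supported on $Z$.
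\item (Tyomkin \cite{Tyo}.) In any characteristic, the integral plane curves of degree $e$ and geometric genus $\gamma$ form a family of dimension at most $3e+\gamma-1$.
\end{itemize}
Our group $G$ satisfies Ng\^o's hypotheses. The Weil pairing is a polarization \cite[\S4.12]{Ngo}. A line bundle which fixes a point of $\mj$ becomes trivial on the normalization, so the stabilizers are affine.

Let $Z$ be a support. Over a dense open set $Z^\circ\subset Z$ the curves have $r$ components, of geometric genera $g_1,\dots,g_r$, and $\delta=g-\sum g_j$. Let $Y\subset\operatorname{Hom}_B(\mc,\p^2\times B)$ be the open set of maps of degree $e$ satisfying (\ref{imm}). Choose $e$ so that $Y|_{Z^\circ}$ is not empty. By the Euler sequence, $Y\to B$ is smooth of relative dimension $3e+2-2g$.

Consider the map $Y\to|\mo_{\p^2}(e)|$ which takes the image curve. If $\nu$ satisfies (\ref{imm}), each complete local ring of its source is a reduced quotient of a complete local ring of its image. So the source is obtained from the image by partitioning the branches at each singular point. A given image thus comes from finitely many pairs (curve, map) up to isomorphism. By versality each pair fills a locus of dimension at most $d-(3g-3)$ in $Y$. Applying Tyomkin's bound to each component, we get
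\[\dim Z+3e+2-2g\leq\Big(3e+\sum g_j-r\Big)+d-(3g-3).\]
That is, $\codim Z\geq\delta+r-1$. Ng\^o's inequality forces $r=1$ and $\codim Z=\delta$. Near the generic point of $Z$ the curves are then integral, and their compactified Jacobians are irreducible \cite{AIK}. So $R^{2g}\pi_*\ql=\ql$ there, and $Z=B$. Full support now follows from the decomposition theorem.

\emph{Proof of (4).} Locally any other family is pulled back along a map $B_1\to B$. Factor this map through its graph in $B_1\times B$. Smooth pullback preserves the perverse filtration, so we may assume that $B_1\subset B$ is the zero fiber of a smooth map $B\to\ba^c$. The map $\mj\to\ba^c$ is flat and its zero fiber is smooth by assumption. So it is smooth after shrinking $B$.

Restrict to one coordinate hyperplane at a time. At each step the vanishing cycles of $R\pi_*\ql$ are zero, and hence so are those of each direct summand. On the summands, restriction therefore agrees with nearby cycles, which preserve perversity. So $I^i|_{B_1}[\dim B_1]$ is perverse for every $i$, and the two filtrations agree.\qed

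\end{document}
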